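\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[theorem]
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\mathbf{k}}

\begin{document}

\title[Projective normality and normal presentation of adjoint bundles]
{A Short Proof of the Projective Normality and Normal Presentation of
Adjoint Bundles on Higher Dimensional Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukherjee and Raychaudhury gave conditions under which $K_X+lB$, $l\geq n$, is
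projectively normal or normally presented, where $B$ is an ample and base point
free line bundle on a smooth projective $n$-fold $X$. We give short proofs of
both theorems which use only the Koszul complex, Kodaira vanishing and Serre
duality. No reduction to curves is made. The proofs do not require $K_X$ to be
nef, and they treat regular and irregular varieties alike.
\end{abstract}

\maketitle

\section*{Introduction}

A line bundle of degree at least $2g+1$ embeds a curve of genus $g$ as a
projectively normal curve, and from degree $2g+2$ on the image is cut out by
quadrics. These facts go back to Castelnuovo, Mumford, Fujita and Saint-Donat.
Green \cite{G} placed them at the start of a sequence of properties $N_p$, of
which we need the first two.

\begin{definition}
Let $L$ be an ample line bundle on a smooth projective variety $X$, and consider
the natural map $\operatorname{Sym}H^0(L)\to R=\bigoplus_{k\geq0}H^0(kL)$.
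\begin{itemize}
\item[(1)] $L$ has property $N_0$ if this map is surjective.
\item[(2)] $L$ has property $N_1$, or is normally presented, if moreover the
kernel is generated by quadrics.
\end{itemize}
\end{definition}

Since $X=\operatorname{Proj}R$ and $R$ is normal, a bundle with property $N_0$
is very ample and its embedding is projectively normal.

In dimension $n$ the natural candidates for these properties are the adjoint
bundles $K+lB$, where $K$ is the canonical bundle. For $B$ merely ample they are
the subject of Mukai's conjecture, to which counterexamples have been announced
in \cite{CP}. For $B$ ample and base point free, the known results include the
following.

\emph{Calabi--Yau threefolds:} Gallego and Purnaprajna \cite{GP} obtained
optimal results on the projective normality of multiples of $B$.

\emph{Surfaces with nef canonical bundle:} Purnaprajna \cite{P} proved $N_0$ and
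$N_1$ for $l\geq2$ on surfaces of general type, under further conditions on $B$.
See also the appendix of \cite{Ba}.

\emph{Arbitrary smooth varieties:} Property $N_p$ for $l\geq n+1+p$ is due to
Ein and Lazarsfeld \cite{EL} when $B$ is very ample, and to Bangere and Lacini
\cite{BL} when $B$ is ample and base point free.

\emph{Higher dimensional varieties with nef canonical bundle:} Mukherjee and
Raychaudhury \cite{MR} gave conditions for $N_0$ and $N_1$ to hold from $l=n$
on. This value lies outside the range of \cite{BL}.

Our purpose is to give a simpler proof of the main theorem of \cite{MR}, in the
following form.

\begin{theorem*}[See Theorem \ref{N0}]
Let $B$ be an ample and base point free line bundle on a smooth projective
variety of dimension $n\geq2$. Suppose that
\begin{itemize}
\item[(a)] $K+B$ is base point free,
\item[(b)] $h^0(B)\geq n+2$,
\item[(c)] $B-K$ is nef and effective.
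\end{itemize}
Then for every $l\geq n$ the bundle $K+lB$ is very ample and defines a
projectively normal embedding.
\end{theorem*}

This contains \cite[Theorem 2.3]{MR}, which also assumes that $n\geq3$, that $K$
is nef and that $h^0(K+B)\geq h^0(K)+n+1$. The same argument yields normal
presentation.

\begin{theorem*}[See Theorem \ref{N1}]
Let $n\geq3$, keep \textup{(a)} and \textup{(b)}, and replace \textup{(c)} by
the condition that $(n-2)B-(n-1)K$ is nef and effective. Then $K+lB$ has
property $N_1$ for every $l\geq n$.
\end{theorem*}

This contains \cite[Theorems 3.4 and 3.5]{MR}. In particular, the conditions
imposed there on all numerically equivalent bundles when $X$ is irregular are
not needed.

\emph{Comparison of the proofs:} We keep the starting point of \cite{MR}, which
comes from the work of Gallego and Purnaprajna: write $K+lB=(l-1)B+(K+B)$ and
multiply sections by one factor at a time. For projective normality, two of the
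resulting maps escape the Castelnuovo--Mumford lemma:
\begin{align*}
H^0(K+nB)\otimes H^0(B)&\longrightarrow H^0(K+(n+1)B),\\
H^0(K+(2n-1)B)\otimes H^0(K+B)&\longrightarrow H^0(2K+2nB).
\end{align*}
In \cite{MR} each is handled by cutting $X$ down to a curve through a flag of
smooth subvarieties, resolving the ideal of the curve, estimating the dimensions
of the restricted linear series, and applying Green's $H^0$ lemma
\cite[(4.e.1)]{G}. We need none of these steps. The surjectivity of the first
map follows by Serre duality from the linear independence of $n+2$ sections of
$B$. For the second map, the Castelnuovo--Mumford lemma can fail to apply only
if $K$ has a non-zero section. That section can then be used in place of one of
the $n+1$ sections of $K+B$ in the Koszul complex, and this removes the
obstruction. For normal presentation we also dispense with Butler's results on
semistable bundles \cite{Bu}, the classification of varieties of minimal degree,
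and the separate argument for irregular varieties.

The tools themselves are standard. Lemma \ref{koszul} is the usual chase through
an exact complex (cf.\ \cite[Appendix B]{La}), and Koszul complexes built from
several line bundles are familiar from multigraded regularity (cf.\
\cite{HSS}). The proof of Lemma \ref{B}(ii) is an elementary instance of the
argument behind Green's duality theorem \cite[\S2.c; see also \S4.b]{G}. We have
not seen elsewhere the use of a canonical section made in Lemma \ref{A}.

\section{Notation and preliminaries}

Throughout, $X$ is a smooth projective variety of dimension $n\geq2$ over an
algebraically closed field $\kk$ of characteristic zero, $K$ is its canonical
bundle, $B$ is an ample and base point free line bundle, and
\[
A=K+B .
\]
Line bundles are written additively, and $F(N)$ means $F\otimes N$. A line
bundle is \emph{effective} if it has a non-zero section. For spaces of sections
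$U$ and $V$, the span of their products is denoted by $U\cdot V$, and $V^a$ is
the product of $a$ copies of $V$.

We use Serre duality, and Kodaira vanishing in the form: $H^i(G)=0$ for $i>0$
whenever $G$ is a line bundle with $G-K$ ample. Recall also that $d+1$ general
sections of a base point free line bundle have no common zero on a given closed
subset of dimension at most $d$.

Let $F$ be a vector bundle, and let $s_j\in H^0(N_j)$, $0\leq j\leq r$, be
sections of line bundles with no common zero. Their Koszul complex, twisted by
$F$, is
\[
\cdots\longrightarrow C_2\longrightarrow C_1\longrightarrow C_0=F
\longrightarrow0,
\qquad
C_p=\bigoplus_{j_1<\dots<j_p}F(-N_{j_1}-\dots-N_{j_p}).
\]
It is exact, because near each point one of the $s_j$ is a unit.

\begin{lemma}\label{koszul}
In this situation, suppose that
\begin{itemize}
\item[(1)] $H^{p-1}(C_p)=0$ for $2\leq p\leq n$,
\item[(2)] $H^n(C_{n+2})\to H^n(C_{n+1})$ is surjective.
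\end{itemize}
Then $H^0(F)=\sum_j s_j\cdot H^0(F(-N_j))$.
\end{lemma}

\begin{proof}
Let $Z_p$ be the image of $C_{p+1}\to C_p$. The sequences
$0\to Z_p\to C_p\to Z_{p-1}\to0$ and (1) give injections
\[
\operatorname{coker}\bigl(H^0(C_1)\to H^0(F)\bigr)\hookrightarrow H^1(Z_1)
\hookrightarrow\cdots\hookrightarrow H^n(Z_n).
\]
The last group vanishes by (2), since $Z_n$ is the cokernel of
$C_{n+2}\to C_{n+1}$ and $H^n$ is right exact.
\end{proof}

\begin{corollary}[Castelnuovo--Mumford lemma, \cite{Mu}]\label{CM}
Let $F$ be a vector bundle and $N$ a base point free line bundle. If
$H^i(F(-iN))=0$ for $1\leq i\leq n$, then $H^0(F(N))=H^0(F)\cdot H^0(N)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{koszul} to $F(N)$ and $n+1$ general sections of $N$.
\end{proof}

\section{Projective normality of adjoint bundles}

We prove one lemma on multiplication by sections of $B$ and one on
multiplication by sections of $A$. The theorem follows by combining them.

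\begin{lemma}\label{B}
Let $G$ be a line bundle. Then $H^0(G+B)=H^0(G)\cdot H^0(B)$ in each of the
following cases:
\begin{itemize}
\item[(i)] $G-K-nB$ is ample;
\item[(ii)] $G=K+nB$ and $h^0(B)\geq n+2$.
\end{itemize}
\end{lemma}

\begin{proof}
Case (i) follows from Corollary \ref{CM} and Kodaira vanishing.

In case (ii), general sections $s_0,\dots,s_{n+1}$ of $B$ are linearly
independent and have no common zero. Apply Lemma \ref{koszul} to them, with
$F=K+(n+1)B$. Here $C_p$ is a sum of copies of $K+(n+1-p)B$, so (1) holds by
Kodaira vanishing. The map in (2) is
\begin{equation}\label{top}
(\pm s_0,\dots,\pm s_{n+1})\colon\ H^n(K-B)\longrightarrow H^n(K)^{\oplus(n+2)}.
\end{equation}
Its Serre dual is the map $\kk^{n+2}\to H^0(B)$, $(c_j)\mapsto\sum\pm c_js_j$,
which is injective. So \eqref{top} is surjective.
\end{proof}

\begin{lemma}\label{A}
Suppose that $A$ is base point free and $B-K$ is nef. Let $G$ be a line bundle
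such that $G-K-nB$ is ample and $T=G-nA$ is nef and effective. Then
\[
H^0(G+A)=H^0(G)\cdot H^0(A).
\]
\end{lemma}

\begin{proof}
If $B\cong K$, then $A\cong2B$ and we apply Lemma \ref{B}(i) twice. So let
$B\not\cong K$. Then $H^0(K-B)=0$, since a non-zero effective divisor has
positive degree against $B^{n-1}$, whereas $(K-B)\cdot B^{n-1}\leq0$. Also, as
$A+T-K=B+T$ is ample, Kodaira vanishing gives
\begin{equation}\label{van}
H^i(jA+T)=H^i(jA+T+B)=0\qquad\text{for all }i,j\geq1 .
\end{equation}

\emph{Case 1: $H^0(K)=0$.} The group $H^n(T)$ is dual to $H^0(K-T)$, which
embeds in $H^0(K)=0$ because $T$ is effective. Together with \eqref{van}, this
gives $H^i(G-iA)=0$ for $1\leq i\leq n$, and Corollary \ref{CM} applies.

\emph{Case 2: there is a non-zero $\sigma\in H^0(K)$.} The zero set of $\sigma$
has dimension at most $n-1$, so general $t_1,\dots,t_n\in H^0(A)$ have no common
zero on it. Apply Lemma \ref{koszul} to $\sigma,t_1,\dots,t_n$, with
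$F=G+A=(n+1)A+T$. Since $-K=-A+B$, each summand of $C_p$ is
\[
(n+1-p)A+T+B\qquad\text{or}\qquad(n+1-p)A+T,
\]
according as it involves $\sigma$ or not. So (1) follows from \eqref{van}. The
last term is $C_{n+1}=T+B$, and $H^n(T+B)$ is dual to $H^0(K-B-T)$, which embeds
in $H^0(K-B)=0$. So (2) holds too, and
\[
H^0(G+A)=\sigma\cdot H^0(G+B)+\sum_{j=1}^n t_j\cdot H^0(G).
\]
Finally, $H^0(G+B)=H^0(B)\cdot H^0(G)$ by Lemma \ref{B}(i), and
$\sigma\cdot H^0(B)\subseteq H^0(A)$.
\end{proof}

\begin{theorem}\label{N0}
Let $n\geq2$, and suppose that
\begin{itemize}
\item[(a)] $K+B$ is base point free,
\item[(b)] $h^0(B)\geq n+2$,
\item[(c)] $B-K$ is nef and effective.
\end{itemize}
Then for every $l\geq n$ the bundle $L=K+lB$ is very ample and defines a
projectively normal embedding.
\end{theorem}

\begin{proof}
Let $a\geq0$ and $b\geq n-1$. Lemma \ref{A} applies to $G=L+aA+bB$, because
$G-K-nB=(l+b-n)B+aA$ is ample and
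\[
G-nA=(n-1)(B-K)+(l+b-2n+1)B+aA
\]
is nef and effective. Removing first the copies of $A$ by Lemma \ref{A}, and
then the copies of $B$ by Lemma \ref{B}, we obtain
\begin{equation}\label{gen}
H^0(L+aA+bB)=H^0(L+bB)\cdot H^0(A)^a=H^0(L)\cdot H^0(B)^b\cdot H^0(A)^a .
\end{equation}
Now $L=A+(l-1)B$, so $L$ is ample and
$H^0(B)^{l-1}\cdot H^0(A)\subseteq H^0(L)$. Taking $a=k$ and $b=k(l-1)$ in
\eqref{gen} gives $H^0((k+1)L)=H^0(L)^{k+1}$ for all $k\geq1$. This is property
$N_0$.
\end{proof}

\begin{remark}
The inequality $h^0(K+B)\geq h^0(K)+n+1$ assumed in \cite[Theorem 2.3]{MR}
played no role above. In fact it follows from the other hypotheses made there.
If $h^0(K)=0$, it holds because $K+B$ is ample and base point free. If
$h^0(K)>0$, the addition map $|K|\times|B|\to|K+B|$ has finite fibres, so
$h^0(K+B)\geq h^0(K)+h^0(B)-1$.
\end{remark}

Condition (b), on the other hand, cannot be dropped.

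\begin{example}[{\cite[Example 2.5]{MR}}]
Let $f\colon X\to\mathbb{P}^n$ be the double cover branched along a smooth
hypersurface of degree $2n+4$, and let $B=f^*\OO(1)$. Then
$f_*\OO_X=\OO\oplus\OO(-n-2)$ and $K\cong B$. So (a) and (c) hold, while
$h^0(B)=n+1$. Every section of $K+nB=(n+1)B$ comes from $\mathbb{P}^n$, so this
bundle is not very ample.
\end{example}

\section{Normal presentation of adjoint bundles}

In this section we assume that $n\geq3$, that $A$ is base point free, that
$h^0(B)\geq n+2$, and that
\[
E=(n-2)B-(n-1)K
\]
is nef and effective. Then $B-K$ is ample, because $(n-1)(B-K)=B+E$. Fix
$l\geq n$. The bundle $L=K+lB=A+(l-1)B$ is ample and base point free. As in
\cite{EL} and \cite{MR}, we work with its kernel bundle $M$, defined by
\begin{equation}\label{M}
0\longrightarrow M\longrightarrow H^0(L)\otimes\OO_X\longrightarrow L
\longrightarrow0 .\tag{$*$}
\end{equation}
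The plan is to prove \eqref{gen} again with coefficients in $M$.

\begin{lemma}\label{Mvan}
Under these assumptions:
\begin{itemize}
\item[(i)] Formula \eqref{gen} holds for $a\geq0$ and $b\geq n-2$, and $L$ has
property $N_0$.
\item[(ii)] $H^1(M(aA+bB))=0$ for $a\geq0$ and $b\geq n-2$.
\item[(iii)] If $G$ is a line bundle with $G-K$ ample, then $H^i(M(G))=0$ for
$i\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $G=L+aA+bB$, the bundle $G-K-nB=(l+b-n)B+aA$ is ample since $b\geq1$,
and $G-nA=E+(l+b-2n+2)B+aA$ is nef and effective. So Lemma \ref{A} applies to
$G$, and the rest of the proof of Theorem \ref{N0} is unchanged.

(ii) Put $G=aA+bB$. Then $G-K=aA+(b-1)B+(B-K)$ is ample, so $H^1(G)=0$. By
\eqref{M}, the group $H^1(M(G))$ is the cokernel of
$H^0(L)\otimes H^0(G)\to H^0(L+G)$, which is zero by (i).

(iii) By \eqref{M}, the group $H^i(M(G))$ lies between $H^{i-1}(L+G)$ and
$H^0(L)\otimes H^i(G)$. Both are zero by Kodaira vanishing.
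\end{proof}

\begin{lemma}\label{Mgen}
For $a\geq0$ and $b\geq n-1$,
\[
H^0(M(L+aA+bB))=H^0(M(L))\cdot H^0(B)^b\cdot H^0(A)^a .
\]
\end{lemma}

\begin{proof}
As with \eqref{gen}, the formula follows by repeated use of two steps.

\emph{Step 1: $H^0(M(K+(m+1)B))=H^0(M(K+mB))\cdot H^0(B)$ for $m\geq l$.}
We have
\[
H^i(M(K+(m-i)B))=0\qquad\text{for }1\leq i<m .
\]
For $i\geq2$ this is Lemma \ref{Mvan}(iii). For $i=1$ it is Lemma
\ref{Mvan}(ii), since $K+(m-1)B=A+(m-2)B$. If $m>n$, Corollary \ref{CM} applies.

If $m=n$, apply Lemma \ref{koszul} to $F=M(K+(n+1)B)$ and the sections
$s_0,\dots,s_{n+1}$ used in Lemma \ref{B}(ii). We have just checked (1). For
$G=K$ and for $G=K-B$, the bundle $L+G-K$ is ample, because $L-B=A+(l-2)B$ and
$l\geq3$. Hence $H^{n-1}(L+G)=H^n(L+G)=0$, and \eqref{M} gives isomorphisms
\[
H^n(M(G))\cong H^0(L)\otimes H^n(G)
\]
which commute with multiplication by the $s_j$. The map in (2) is therefore the
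surjection \eqref{top} tensored with $H^0(L)$.

\emph{Step 2: $H^0(M(G+A))=H^0(M(G))\cdot H^0(A)$ for $G=L+aA+bB$ with $a\geq0$
and $b\geq n-1$.} Since $G-A=aA+(l-1+b)B$, Lemma \ref{Mvan}(ii) gives
$H^1(M(G-A))=0$. For $2\leq i\leq n$, the bundle
\[
G-iA-K=(B-K)+E+(l+b-2n+1)B+(a+n-i)A
\]
is ample, so $H^i(M(G-iA))=0$ by Lemma \ref{Mvan}(iii). Now apply Corollary
\ref{CM}.
\end{proof}

\begin{theorem}\label{N1}
Let $n\geq3$, and suppose that
\begin{itemize}
\item[(a)] $K+B$ is base point free,
\item[(b)] $h^0(B)\geq n+2$,
\item[(c)] $(n-2)B-(n-1)K$ is nef and effective.
\end{itemize}
Then $L=K+lB$ has property $N_1$ for every $l\geq n$.
\end{theorem}

\begin{proof}
Property $N_0$ is Lemma \ref{Mvan}(i). Lemma \ref{Mgen} with $a=k$ and
$b=k(l-1)$ gives
\begin{equation}\label{rel}
H^0(M((k+1)L))=H^0(M(L))\cdot H^0(L)^k\qquad\text{for }k\geq1 .
\end{equation}
We recall why this implies that the ideal $I\subset S=\operatorname{Sym}H^0(L)$
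of $X$ is generated by quadrics. Let $(x_j)$ be a basis of $H^0(L)$, and let
$f=\sum_jx_jf_j\in I_{k+2}$ with $k\geq1$ and $f_j\in S_{k+1}$. Then
$\sum_jx_j\otimes f_j|_X$ is a section of $M((k+1)L)$. By \eqref{rel}, there are
sections $\sum_jx_j\otimes y_{\nu j}$ of $M(L)$, with $y_{\nu j}\in S_1$, and
forms $g_\nu\in S_k$ such that
\[
f_j-\sum_\nu y_{\nu j}g_\nu\in I_{k+1}\qquad\text{for all }j .
\]
The quadrics $q_\nu=\sum_jx_jy_{\nu j}$ lie in $I_2$, and
$f-\sum_\nu q_\nu g_\nu\in S_1\cdot I_{k+1}$. By induction on $k$, the ideal $I$
is generated by $I_2$.
\end{proof}

\end{document}
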